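\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\g}{\gamma}

\begin{document}

\title{Short Proofs of the Chain Move and Switch Move Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adams, Meeks and Ramos showed that two local modifications of a link in a
3-manifold, the chain move and the switch move, take hyperbolic links to
hyperbolic links, apart from three exceptions for each chain move. We give short
proofs of both theorems, for orientable and nonorientable manifolds. Rational
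tangles need no separate treatment: the exceptions appear as edge loops on a cube.
\end{abstract}

\section{Introduction.}

By Thurston's hyperbolization theorem~\cite{Th}, whether a link is hyperbolic is
a question about the spheres, disks, tori and annuli in its exterior.
Menasco~\cite{Me} answered it for alternating links, and Adams~\cite{A86} for
alternating links augmented by circles that bound twice-punctured disks. One can
cut and reglue along such disks without losing hyperbolicity~\cite{A85}. Adams,
Meeks and Ramos~\cite{AMR} found two further operations, which apply to a
hyperbolic link $L$ in any 3-manifold $M$. Each changes $L$ inside a ball $\cB$
and produces a new link $L'$.

For the {\it chain move}, $L\cap\cB$ consists of two parallel vertical arcs
$\g_1,\g_2$ and a horizontal circle $C$ around both. The circle is replaced by two
circles $C_1,C_2$, so that $\g_1,C_1,C_2,\g_2$ form a chain, each member clasping
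the next, with $k$ half-twists. We fix signs by taking the new tangle to be the
Conway sum
\[
\cT_k=\tfrac12+\bigl(-\tfrac12\bigr)+\tfrac12+k,
\]
whose first three terms are the three clasps. We write $R$ for the part of $(M,L)$
outside $\cB$. If $R$ is a rational tangle in a 3-ball, we name it by the fraction
$r$ for which $L'$ is the numerator closure of $\cT_k+r$.

For the {\it switch move}, $\cB$ is a regular neighborhood of an arc $\alpha$ from
$L$ to $L$ whose interior is a geodesic. We picture $L\cap\cB$ as two horizontal
arcs joined by the vertical segment $\alpha$. Surgery along a band with core
$\alpha$ replaces them by two vertical arcs $\g_1,\g_2$, and a horizontal circle
$C$ is added around these. The twisting of the band plays no role below.

The proofs in~\cite{AMR} exclude the four kinds of essential surface in turn, and
most of the work goes into annuli with arbitrary boundary slopes. Each theorem
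also needs a second argument when $R$ is rational; for the chain move this fills
an appendix. We avoid both steps. After irreducibility, it is enough to exclude
essential tori and Seifert fibrations, and we do so by cutting the exterior of
$L'$ along the twice-punctured disks bounded by the new circles. For the chain
move the two disks cross, and cutting along them displays $\partial\cB$ as the
surface of a cube. An essential torus or a Seifert fibration makes one of four
edge loops of this cube null-homotopic, and these loops give the exceptions. For
the switch move, the main point is that disjoint geodesics meet a round ball of
$\HH$ in a trivial tangle.

Several ingredients come from earlier work. From~\cite{AMR} we take the
twice-punctured disks, the way a compressing disk forces $R$ to be rational, and
the idea of lifting to $\HH$ to show that a geodesic does not knot. That the Hopf
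link $C_1\cup C_2$ turns $L'$ into a tangle closed up on a torus is used
in~\cite{Virt} to draw a consequence from the chain move; we use this picture to
prove it. Yoshida~\cite{Yo} finds the essential tori in complements of weaves by
cutting $T^2\times I$ into cubes. Lemma~\ref{glue} is a gluing lemma of the kind
used by Myers~\cite{My}. Claim~\ref{drill} adapts to arcs the theorem of
Kojima~\cite{Ko} and Sakai~\cite{Sa} that a simple closed geodesic has hyperbolic
complement, and the free group argument behind it is a known one in that setting.
For rational $R$, the chain move could also be deduced from the classification of
hyperbolic Montesinos links~\cite{Oe,FG}. We use neither that classification nor
any result of~\cite{AMR}.

Section~\ref{secprelim} lists the standard facts we need and proves two lemmas
common to both moves. Section~\ref{secchain} proves the Chain Move Theorem and
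Section~\ref{secswitch} the Switch Move Theorem. We do not treat the gluing
operation of~\cite[Section~5]{AMR}, a variant of the switch move for a pair of
manifolds.

\section{Preliminaries.}\label{secprelim}

We truncate any cusps of $M$ and work with compact manifolds. Unless stated
otherwise, 3-manifolds and surfaces are orientable, and surfaces are properly
embedded. We write $N(\cdot)$ for a regular neighborhood. A compact 3-manifold is
{\it hyperbolic} if its interior has a complete hyperbolic metric of finite
volume. It is then irreducible, its boundary is incompressible, and its
incompressible tori and annuli are boundary parallel. We use the following facts.

\begin{enumerate}
\item[(F1)] Let $Y$ be connected and irreducible, with boundary a nonempty union
of tori. If every incompressible torus is homotopic into $\partial Y$, then $Y$ is
hyperbolic or Seifert fibered. This is Thurston's theorem~\cite{Th}, together with
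the fact that such a torus is boundary parallel~\cite{Wa}.

\item[(F2)] If $Y$ is cut along an incompressible surface $\Sigma$, the pieces are
$\pi_1$-injective, and $Y$ is irreducible if they are. In an irreducible manifold,
an incompressible torus can be isotoped to meet $\Sigma$ only in curves essential
in both surfaces, and a compressible torus bounds a solid torus or lies in a ball.
An irreducible manifold with infinite fundamental group is aspherical.
See~\cite{Ha}.

\item[(F3)] In an irreducible Seifert fibered manifold, an incompressible pair of
pants is isotopic to a horizontal surface. A horizontal surface meets every
boundary torus, covers the base orbifold, and cuts the manifold into $I$-bundles.
See~\cite[Section~1.2]{Ha}.

\item[(F4)] A nonorientable manifold with nonempty boundary is hyperbolic if its
orientable double cover is. Indeed, it is aspherical, so its fundamental group is
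torsion free, and Mostow--Prasad rigidity realizes this group as that of a
hyperbolic manifold. The resulting homotopy equivalence preserves peripheral
subgroups, so it is homotopic to a homeomorphism~\cite{Wa,He}.
\end{enumerate}

The next definition is a version, for embedded surfaces, of Thurston's pared
manifolds.

\begin{definition}
Let $P\subset\partial W$ be a disjoint union of annuli and tori. The pair $(W,P)$
is {\it simple} if $W$ is irreducible, $P$ is $\pi_1$-injective, and every
incompressible torus in $W$, and every incompressible annulus in $W$ with boundary
in $P$, is parallel into $P$.
\end{definition}

\begin{lemma}\label{glue}
Let $\Sigma\subset Y$ be a disjoint union of annuli and pairs of pants, and let
$W$ be $Y$ cut along $\Sigma$. Suppose that $(W,P)$ is simple, where $P$ comes from
$\partial Y$. Call a component of $\partial\Sigma$ {\em marked} if both of its
copies in $W$ lie in $\partial P$, and suppose that each essential simple closed
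curve on $\Sigma$ is parallel in $\Sigma$ to a marked curve. Then $\Sigma$ is
incompressible, $Y$ is irreducible, and every incompressible torus in $Y$ is
homotopic into the image of $P$.
\end{lemma}

\begin{proof}
A compressing disk for $\Sigma$ would make a component of $\partial P$
null-homotopic in $W$. So $\Sigma$ is incompressible, and $Y$ is irreducible
by~(F2).

Isotope an incompressible torus $T$ to meet $\Sigma$ only in curves essential in
both. If there are none, $T$ lies in $W$ and is parallel into $P$. Otherwise they
cut $T$ into incompressible annuli in $W$. Homotope $T$ by dragging each curve
along $\Sigma$ to a marked curve. Each annulus now has its boundary in $P$. As a
map into $(W,P)$, it is homotopic to the embedded annulus obtained by sliding its
original boundary across the marked curves into $P$. That annulus is parallel into
$P$. Hence each piece of $T$ can be homotoped into $P$ with its boundary fixed,
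and these homotopies fit together.
\end{proof}

The following notation serves for both moves. Let $X$ and $Y$ be the exteriors of
$L$ and $L'$, and put
\[
W=\overline{X\setminus\cB}=\overline{Y\setminus\cB},\qquad
Q=X\cap\partial\cB,\qquad P_0=W\cap\partial X .
\]
Thus $Q$ is a four-holed sphere, and $P_0$ consists of tori and of annuli whose
cores are meridians of $L$. When $X$ is hyperbolic, $P_0$ is $\pi_1$-injective in
$X$ and hence in $W$. We use the same notation when $\cB$ is a union of disjoint
balls. An arc in $X$ with ends on $\partial X$ is {\it essential} if it cannot be
homotoped into $\partial X$ with its ends fixed.

\begin{lemma}\label{outside}
Suppose that $X$ is hyperbolic and that each component of $X\cap\cB$ contains an
essential arc. Then $W$ is irreducible. If $F\subset W$ is a torus, or an annulus
with boundary in $P_0$, and $F$ is incompressible in $X$, then $F$ is parallel in
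$W$ into $P_0$.
\end{lemma}

\begin{proof}
A sphere in $W$ bounds a ball in $X$, and $F$ cuts off a product region between
itself and $\partial X$. Each component of $X\cap\cB$ is either contained in this
ball or region, or disjoint from it. Neither the ball nor the region contains an
essential arc, so they lie in $W$.
\end{proof}

\section{The Chain Move Theorem}\label{secchain}

\begin{theorem}[Chain Move Theorem, {\cite[Theorem~3.1]{AMR}}]\label{chain}
Let $L$ be a link in a 3-manifold $M$, orientable or not, whose complement has a
complete hyperbolic metric of finite volume. Let $L'$ be obtained from $L$ by the
chain move with $k$ half-twists. Unless $R$ is one of the rational tangles $-k$,
$-(k+1)$ and $-k-\frac12$ in a 3-ball, $M\setminus L'$ also has a complete
hyperbolic metric of finite volume.
\end{theorem}

In Conway's sequence notation, used in~\cite{AMR}, the last tangle is
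$-2\ {-k}$. Recall that the simple closed curves on $Q$ that separate its holes in
pairs are classified by their {\it slopes}. The curve of slope $r$ is the one that
bounds a disk separating the arcs of the rational tangle $r$, and the curves of
slopes $p/q$ and $p'/q'$ have intersection number $2|pq'-p'q|$.

\begin{proof}[Proof of Theorem~\ref{chain}]
Suppose first that $M$ is orientable.

\begin{claim}\label{Wsimple}
The pair $(W,P_0)$ is simple. If the curve of slope $r$ is null-homotopic in $W$,
then $R$ is the rational tangle $r$ in a 3-ball.
\end{claim}

\begin{proof}
The disk bounded by $C$ meets $X$ in a pair of pants. This is incompressible,
because its three boundary curves are essential in $\partial X$. Cutting $X$ along
it gives $W$, so incompressible surfaces in $W$ are incompressible in $X$. An arc
in $X\cap\cB$ from $\partial N(C)$ to another boundary torus is essential, so
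Lemma~\ref{outside} shows that $(W,P_0)$ is simple.

If the curve of slope $r$ is null-homotopic, it bounds a disk $E\subset W$ by
Dehn's lemma. The frontier of $N(Q\cup E)$ in $W$ consists of two annuli with
meridional boundary. They are incompressible, so they are parallel into $P_0$,
through regions that do not contain $Q$. Hence $E$ divides $R$ into two balls,
each containing one unknotted arc.
\end{proof}

We now describe the cube. The standard disks in $\cB$ bounded by $C_1$ and $C_2$
meet $Y$ in pairs of pants $D_1$ and $D_2$. These cross along a single arc
$\delta$, which runs from $T_-=\partial N(C_1)$ to $T_+=\partial N(C_2)$. Put
\[
x_\pm=D_1\cap T_\pm,\qquad y_\pm=D_2\cap T_\pm .
\]
On each of the two tori these curves are a meridian and a longitude, crossing at
an end of $\delta$. The third boundary curve of $D_i$ is a meridian of $\g_i$.
Orient $x_+$ and $x_-$ to cross $D_2$ in the same direction, and $y_+$ and $y_-$
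to cross $D_1$ in the same direction. Using the contractible set $\delta$ as base
point, we regard all four curves as elements of $\pi_1(Y)$.

The ball $\cB$ is a regular neighborhood of the union of the two disks, so cutting
$Y$ along $D_1\cup D_2$ gives $W$. The cut divides $Q$ into the six faces of a
cube. The tori $T_+$ and $T_-$ become the top and bottom. Each $D_i$, cut along
$\delta$, becomes a square with one hole, and its two sides form a pair of
opposite walls; see Figure~\ref{walls}. We recover $Y$ by gluing opposite walls,
just as $T^2\times I$ is made from a solid cube.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\draw (0,0) rectangle (4,1);
\foreach \i in {1,2,3} \draw (\i,0)--(\i,1);
\foreach \i in {0.5,1.5,2.5,3.5} \draw (\i,0.58) circle (0.1);
\draw[line width=2pt] (0,1)--(1,1)--(1,0)--(2,0)--(2,1)--(3,1)--(3,0)--(4,0)--(4,1);
\foreach \i in {0.5,2.5} \node at (\i,0.25) {$D_1$};
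\foreach \i in {1.5,3.5} \node at (\i,0.25) {$D_2$};
\node[above] at (0.5,1) {$x_+$};      \node[below] at (0.5,0) {$x_-$};
\node[above] at (1.5,1) {$y_+$};      \node[below] at (1.5,0) {$y_-$};
\node[above] at (2.5,1) {$x_+^{-1}$}; \node[below] at (2.5,0) {$x_-^{-1}$};
\node[above] at (3.5,1) {$y_+^{-1}$}; \node[below] at (3.5,0) {$y_-^{-1}$};
\node[left] at (0,0.5) {$\delta$};    \node[right] at (4,0.5) {$\delta$};
\end{tikzpicture}
\caption{The four walls, unrolled. Horizontal edges are read from left to right,
and each vertical edge is a copy of $\delta$. The heavy path is $\tau_1$.}
\label{walls}
\end{figure}

Consider the following four simple edge loops, listed with the elements of
$\pi_1(Y)$ that they represent:
\begin{align*}
\sigma_1&=(x_+y_+)(x_-y_-)^{-1}, & \tau_1&=x_+y_-x_+^{-1}y_-^{-1},\\
\sigma_2&=(x_+y_+^{-1})(x_-y_-^{-1})^{-1}, & \tau_2&=x_-y_+x_-^{-1}y_+^{-1}.
\end{align*}
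Each $\sigma_i$ surrounds two adjacent walls. Each $\tau_i$ runs alternately along
the tops and bottoms of the four walls. Seen from above, the rational tangles in
the cube with these slopes are the two with no crossing and the two with one
crossing.

\begin{claim}\label{slopes}
The loops $\sigma_1,\sigma_2$ have slopes $-k$ and $-(k+1)$ in some order, $\tau_1$
has slope $\infty$, and $\tau_2$ has slope $-k-\frac12$.
\end{claim}

\begin{proof}
The loop $\tau_1$ separates the faces that come from $C_1$ and its disk from those
that come from $C_2$ and its disk. So it is the vertical curve on $\partial\cB$
between the two halves of the chain, of slope $\infty$. The curves $\tau_1$ and
$\tau_2$ are not isotopic, and for each $j$ the curves $\sigma_1,\sigma_2,\tau_j$
have pairwise intersection number two. So the slopes of the $\sigma_i$ are
consecutive integers, and that of $\tau_2$ is their average.

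If $R$ has the slope $m$ of some $\sigma_i$, then $L'$ is the Hopf link together
with a $(1,\pm1)$-curve on the torus between its components. This is the
$(3,\pm3)$ torus link, of determinant $4$. The closure of $\cT_k+m$ has
determinant $|8(k+m)+4|$, so $m$ is $-k$ or $-(k+1)$.
\end{proof}

\begin{claim}\label{inject}
The manifold $Y$ is irreducible, $D_1$ and $D_2$ are incompressible, and none of
$\sigma_1,\sigma_2,\tau_1,\tau_2$ is trivial in $\pi_1(Y)$.
\end{claim}

\begin{proof}
Let $Y_1$ be $Y$ cut along $D_1$. In $Y_1$ the surface $D_2$ becomes an annulus,
and cutting along this annulus gives $W$. Its core is a meridian of $\g_2$, which
is nontrivial in $W$, so the annulus is incompressible. By~(F2), $Y_1$ is
irreducible and $\pi_1(W)$ injects into $\pi_1(Y_1)$.

A compressing disk for $D_1$ would lie in $Y_1$, with boundary parallel to $x_+$,
to $x_-$, or to a meridian of $\g_1$. The first two curves have intersection
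number one with $D_2$, and the third is nontrivial in
$\pi_1(W)\subset\pi_1(Y_1)$. So $D_1$ is incompressible, and by symmetry so is
$D_2$. By~(F2) again, $Y$ is irreducible and $\pi_1(W)$ injects into $\pi_1(Y)$.

If one of the four loops were trivial in $\pi_1(Y)$, then by Claims~\ref{Wsimple}
and~\ref{slopes}, $R$ would be one of the three excluded tangles or the tangle
$\infty$. In the last case $L$ would be a connected sum of two Hopf links, which
is not hyperbolic.
\end{proof}

\begin{claim}\label{tori}
Every incompressible torus $T\subset Y$ is homotopic into $\partial Y$.
\end{claim}

\begin{proof}
Isotope $T$, in general position, to meet $\delta$ in as few points as possible.

Suppose that $T$ misses $\delta$. In $\overline{Y\setminus N(\delta)}$ the surfaces
$D_1$ and $D_2$ become disjoint annuli, each with a meridian of $\g_i$ as one
boundary curve, and cutting along them gives $W$. Lemma~\ref{glue}, with $P=P_0$,
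shows that $T$ is homotopic into $\partial Y$.

Suppose instead that there is a point $p\in T\cap\delta$. Each curve of
$T\cap D_i$ is trivial or boundary parallel in $D_i$. An isotopy of $D_i$, which
extends to $Y$, makes those that separate the ends of $\delta$ cross $\delta$ once
and makes all others miss $\delta$. By minimality this is already so, for both
values of $i$. Hence the curve $c_i$ of $T\cap D_i$ through $p$ meets $\delta$ only
at $p$. Suitably oriented, $c_1$ represents $x_+$ or $x_-$, and $c_2$ represents
$y_+$ or $y_-$.

On $T$ the curves $c_1$ and $c_2$ cross exactly once, so they generate $\pi_1(T)$.
In particular they commute. Since $\tau_1$ and $\tau_2$ are nontrivial, the two
signs must agree. Thus $\pi_1(T)$ is $\pi_1(T_+)$ or $\pi_1(T_-)$. As $Y$ is
aspherical, $T$ is homotopic into $T_+$ or $T_-$.
\end{proof}

\begin{claim}\label{seifert}
The manifold $Y$ is not Seifert fibered.
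\end{claim}

\begin{proof}
Suppose that it is. By~(F3), each $D_i$ is isotopic to a horizontal surface, which
covers the base orbifold. The base has at least three boundary circles, so its
Euler characteristic is at most $-1=\chi(D_i)$, and the covering has degree one.
Thus $Y$ is a product circle bundle, and the fiber has intersection numbers
$a=\pm1$ with $D_2$ and $b=\pm1$ with $D_1$. The fibers through the two ends of
$\delta$ therefore represent $x_+^ay_+^b$ and $x_-^ay_-^b$. The fibers through the
points of $\delta$ give a homotopy between them. So $\sigma_1$ is trivial if $a=b$,
and $\sigma_2$ is trivial if $a=-b$, contrary to Claim~\ref{inject}.
\end{proof}

By~(F1), $Y$ is hyperbolic.

If $M$ is nonorientable, lift $L$ to the orientable double cover and perform the
move in the two lifts of $\cB$, one after the other. Each time the outer tangle
contains a closed component, so it is not rational and the orientable case
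applies. The resulting exterior is the orientable double cover of $Y$, so $Y$ is
hyperbolic by~(F4).
\end{proof}

\begin{remark}
None of the exceptions can be dropped. For the slopes of $\sigma_1$ and $\sigma_2$,
$L'$ is a torus link. For the slope of $\tau_2$, a level torus of $T^2\times I$
passes between the two strands of the crossing, and this torus is essential in
$Y$. So the excluded tangles are exactly those for which the move fails, however
the signs of the twists are chosen.
\end{remark}

\section{The Switch Move Theorem}\label{secswitch}

\begin{theorem}[Switch Move Theorem, {\cite[Theorem~4.1]{AMR}}]\label{switch}
Let $L$ be a link in a 3-manifold $M$, orientable or not, whose complement has a
complete hyperbolic metric of finite volume. Let $\alpha$ be a compact arc that
meets $L$ transversely at its two distinct endpoints, and whose interior is a
complete, properly embedded geodesic of $M\setminus L$. If $L'$ is obtained by the
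switch move along $\alpha$, then $M\setminus L'$ has a complete hyperbolic metric
of finite volume.
\end{theorem}

\begin{proof}
We take $M$ to be orientable, but we allow $\alpha$ to be a union of $n\geq1$
disjoint such arcs and perform the move along all of them. The nonorientable case
then follows from the case $n=2$, applied in the orientable double cover,
and~(F4).

Let $D\subset Y$ be the union of the $n$ pairs of pants given by the horizontal
disks that the new circles bound. Let $P_1\subset Q$ be a band around the equator
of each ball, and put $P=P_0\cup P_1$. Cutting $Y$ along $D$ gives $W$. The two
sides of $D$ become the components of $Q\setminus P_1$, and $\partial Y$ becomes
$P$. On the other hand, $W$ is the exterior of the graph $L\cup\alpha$, and $X$ is
obtained from $W$ by attaching 2-handles along $P_1$, with cocores $\alpha\cap X$.

\begin{claim}\label{free}
If a compact connected submanifold $Z\subset W$ is $\pi_1$-injective in $W$ and
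lies in a ball in $X$, then $\pi_1(Z)$ is free.
\end{claim}

\begin{proof}
The ball, and with it $Z$, lifts to the universal cover $\HH$ of $M\setminus L$.
The preimage $\tilde\alpha$ of $\alpha$ is a locally finite union of disjoint
geodesics. Enclose the lift of $Z$ in a round ball $O$ of generic center and
radius. On each geodesic, the distance to the center has exactly one critical
point, a minimum. So as a concentric ball grows to fill $O$, the complement of
$\tilde\alpha$ in it changes only by gaining a 1-handle each time a new geodesic is
reached. Hence $\pi_1(O\setminus\tilde\alpha)$ is free. The injection of $\pi_1(Z)$
into $\pi_1(W)=\pi_1(M\setminus(L\cup\alpha))$ factors through this group.
\end{proof}

\begin{claim}\label{drill}
The pair $(W,P)$ is simple.
\end{claim}

\begin{proof}
Each arc of $\alpha\cap X$ is essential, because a geodesic of $\HH$ has two
distinct ends at infinity. So Lemma~\ref{outside} applies, and $W$ is irreducible.
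A sphere in $X$ bounds a ball, so it crosses each arc of $\alpha$ an even number of
times. In particular no core of $P_1$ bounds a disk in $W$, and $P$ is
$\pi_1$-injective.

Let $T$ be an incompressible torus in $W$. By Claim~\ref{free}, it does not lie in
a ball in $X$. Nor does it bound a solid torus in $X$: each component of
$X\cap\cB$ meets $\partial X$, so the solid torus would lie in $W$. By~(F2), $T$ is
incompressible in $X$, and Lemma~\ref{outside} makes it parallel into $P_0$.

Let $A$ be an incompressible annulus in $W$ with $\partial A\subset P$. Essential
curves of $P_0$ are nontrivial in $X$, while those of $P_1$ are trivial in $X$. So
$\partial A$ lies entirely in $P_0$ or entirely in $P_1$. In the first case $A$ is
incompressible in $X$, and Lemma~\ref{outside} applies.

In the second case, cap off $A$ with two horizontal disks in $\cB$. The resulting
sphere crosses $\alpha$ twice, so both crossings are on the same arc. The ball
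that it bounds misses $\partial X$. It therefore consists of the slab between the
two disks and a submanifold $U\subset W$, bounded by $A$ and an annulus
$A'\subset P_1$. Thus $U$ is the exterior of an arc in a ball, that is, a knot
exterior with the core of $A$ as meridian. Since $A$ is incompressible, $U$ is
$\pi_1$-injective in $W$, so $\pi_1(U)$ is free by Claim~\ref{free}. Since
$H_1(U)\cong\mathbb Z$ is generated by the meridian, $U$ is a solid torus whose
fundamental group is generated by the core of $A$. Hence $A$ is parallel to $A'$.
\end{proof}

By Lemma~\ref{glue} with $\Sigma=D$, the surface $D$ is incompressible, $Y$ is
irreducible, and every incompressible torus is homotopic into $\partial Y$.
By~(F1), it remains to show that $Y$ is not Seifert fibered.

Suppose that it is. By~(F3), a component of $D$ can be made horizontal. It then
meets every boundary torus, so $n=1$. The connected manifold $W$ is an $I$-bundle
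whose horizontal boundary is two copies of $D$, so
$(W,P)\cong(D\times I,\partial D\times I)$. Attaching a 2-handle along $P_1$ caps
off one boundary curve of $D$. Thus $X$ is the product of an annulus and an
interval, which is not hyperbolic. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A85} C.~Adams, Thrice-punctured spheres in hyperbolic 3-manifolds,
{\it Trans. Amer. Math. Soc.} 287 (1985), 645--656.

\bibitem{A86} C.~Adams, Augmented alternating link complements are hyperbolic, in
{\it Low-dimensional topology and Kleinian groups}, London Math. Soc. Lecture Note
Ser. 112 (1986), 115--130.

\bibitem{Virt} C.~Adams, O.~Eisenberg, J.~Greenberg, K.~Kapoor, Z.~Liang,
K.~O'Connor, N.~Pacheco-Tallaj and Y.~Wang, TG-hyperbolicity of virtual links,
arXiv:1904.06385.

\bibitem{AMR} C.~Adams, W.~H.~Meeks III and \'A.~K.~Ramos, Modifications preserving
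hyperbolicity of link complements, arXiv:2007.01739.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud, Angled decompositions of arborescent link
complements, {\it Proc. London Math. Soc.} 98 (2009), 325--364.

\bibitem{Ha} A.~Hatcher, {\it Notes on basic 3-manifold topology}, lecture notes,
Cornell University.

\bibitem{He} W.~Heil, On $P^2$-irreducible 3-manifolds, {\it Bull. Amer. Math.
Soc.} 75 (1969), 772--775.

\bibitem{Ko} S.~Kojima, Isometry transformations of hyperbolic 3-manifolds,
{\it Topology Appl.} 29 (1988), 297--307.

\bibitem{Me} W.~Menasco, Closed incompressible surfaces in alternating knot and
link complements, {\it Topology} 23 (1984), 37--44.

\bibitem{My} R.~Myers, Simple knots in compact, orientable 3-manifolds,
{\it Trans. Amer. Math. Soc.} 273 (1982), 75--91.

\bibitem{Oe} U.~Oertel, Closed incompressible surfaces in complements of star
links, {\it Pacific J. Math.} 111 (1984), 209--230.

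\bibitem{Sa} T.~Sakai, Geodesic knots in a hyperbolic 3-manifold, {\it Kobe J.
Math.} 8 (1991), 81--87.

\bibitem{Th} W.~P.~Thurston, Three dimensional manifolds, Kleinian groups and
hyperbolic geometry, {\it Bull. Amer. Math. Soc.} 6 (1982), 357--381.

\bibitem{Wa} F.~Waldhausen, On irreducible 3-manifolds which are sufficiently
large, {\it Ann. of Math.} 87 (1968), 56--88.

\bibitem{Yo} K.~Yoshida, On isotopies and hyperbolicity of weaves,
arXiv:2605.22129.

\end{thebibliography}

\end{document}
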